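# Unadjusted generalized HMC is second order without higher-order smoothness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Camrud, Durmus, Monmarché and Stoltz proved that unadjusted generalized Hamiltonian Monte Carlo (gHMC) reaches relative entropy $\varepsilon$ in $\tilde O(d/\varepsilon^{1/4})$ gradient evaluations. They assume a log-Sobolev inequality, bounded derivatives of orders two to four, and a Lyapunov condition. They obtain $\tilde O((d/\varepsilon)^{1/4})$ for weakly interacting mean-field potentials. We obtain this second rate for every log-Sobolev target with bounded Hessian. It holds in Wasserstein distance for the fixed-step chain, where it is optimal up to logarithms, and in relative entropy after a short final phase of decreasing step sizes. We also improve the fixed-step entropy bounds.

## 1. Results

Let $U\in C^2(\mathbb R^d)$ and $\pi\propto e^{-U}$. Write KL for relative entropy and $I$ for relative Fisher information. Our assumptions are
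$$\|\nabla^2U\|_{\rm op}\le1,\qquad \mathrm{KL}(\cdot|\pi)\le\Lambda\, I(\cdot|\pi)\quad\text{for some }\Lambda\ge1. \tag{1.1}$$
Any other Hessian bound reduces to $1$ by rescaling. Let $H(x,v)=U(x)+|v|^2/2$ and $\mu\propto e^{-H}$. For a step size $\delta=2h$, define
$$A_t(x,v)=(x+tv,v),\qquad B_t(x,v)=(x,v-t\nabla U(x)),\qquad \Phi=B_hA_\delta B_h .$$

One iteration $P=P_\delta$ of gHMC first applies the refreshment $D_\eta:v\mapsto\eta v+\sqrt{1-\eta^2}\,G$, with $\eta\in[0,1)$ and $G$ standard Gaussian. It then applies $\Phi^K$. As in [1], we assume $T:=K\delta\le1/10$ and put $\gamma=(1-\eta)/T$. The case $\eta=0$ is unadjusted HMC, and $K=1$ is the usual splitting scheme for kinetic Langevin dynamics.

### Previous results

**Relative entropy.** The main theorem of [1] gives a bias of order $\delta^4d^4$ in general, and $\delta^4d$ for weakly interacting potentials. The general bound was improved to $\delta^4d^3$ by Monmarché and Schuh [2] for $K=1$, and by Bou-Rabee, Mitra and Wibisono [3] for HMC with strongly convex $U$. For $K=1$ and strongly convex $U$ with Lipschitz Hessian, Bou-Rabee [4] obtains a bias of order $\delta^2d^{3/2}$, with an accelerated decay rate. The bounds of [2–4] all need higher-order smoothness and give complexity $d^{3/4}$.

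**Wasserstein distance.** For strongly convex $U$, the known $W_2$ bias is $\delta\sqrt d$ with a Lipschitz gradient and $\delta^2d$ with a Lipschitz Hessian [5, 6]. Both give complexity $d^{1/2}$.

**The rate $d^{1/4}$.** Leapfrog HMC has long been conjectured to need only $d^{1/4}$ gradient evaluations; see Mangoubi and Vishnoi [7]. For leapfrog and related splittings, adjusted or not, the proofs I know use product or mean-field structure, or a third-order condition such as a Frobenius-Lipschitz Hessian [1, 7–11]. For the overdamped Euler scheme with strongly convex $U$, Pedrotti and Whalley [12] recently obtained the sharp order of the $W_2$ bias without such a condition.

### Main theorem

Put $\ell=\log(1/\delta)$. The *cool-down* kernel keeps $K$ and $\eta$ fixed and shrinks the step size:
$$P_{\rm cool}=P_{\delta_1}\cdots P_{\delta_J}\,P_{\delta_J}^{\lceil1/T\rceil},\qquad \delta_j=\delta e^{-jT/100},\qquad J=\lceil100\ell/T\rceil .$$
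It uses at most $101\ell/\delta$ gradient evaluations.

**Theorem 1.** For each $\Gamma\ge1$ there are $c,C>0$, depending only on $\Gamma$, with the following property. Assume (1.1), $\Gamma^{-1}\le\gamma\le\Gamma$ and $\delta^2\sqrt d\,\ell\le c$. For any initial law $\nu_0$ put
$$\mathcal E_n=e^{-cnT/\Lambda}\min\{\mathrm{KL}(\nu_0|\mu),\,W_2^2(\nu_0,\mu)\}+\Lambda\,\delta^4d\,\ell^2 .$$

**(a)** For all $n$, $\;W_2^2(\nu_0P^n,\mu)\le C\Lambda\,\mathcal E_n$.

**(b)** For all $n$, $\;\mathrm{KL}(\nu_0P^nP_{\rm cool}|\mu)\le C\,\mathcal E_n$.

**(c)** If $K=1$ and $nT\ge C$, then $\;\mathrm{KL}(\nu_0P^n|\mu)\le C\,\mathcal E_n+C\ell^2(\delta^{10/3}d+\delta^6d^2)$.

**(d)** If $\nabla^2U$ is $M$-Lipschitz in operator norm, $(1+M)\delta^2d\le c$ and $nT\ge2$, then $\;\mathrm{KL}(\nu_0P^n|\mu)\le C(1+M)^2d\,\mathcal E_n$.

For $\varepsilon\le1$ this gives the following complexities, up to logarithms.

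| Guarantee | Chain | Extra smoothness | Gradient evaluations |
|---|---|---|---|
| $W_2^2\le\Lambda\varepsilon$ | fixed step | none | $\Lambda^{5/4}(d/\varepsilon)^{1/4}$ |
| $\mathrm{KL}\le\varepsilon$ | with cool-down | none | $\Lambda^{5/4}(d/\varepsilon)^{1/4}$ |
| $\mathrm{KL}\le\varepsilon$ | fixed step, $K=1$ | none | $\Lambda^{5/4}(d/\varepsilon)^{1/4}+\Lambda(d/\varepsilon)^{1/3}$ |
| $\mathrm{KL}\le\varepsilon$ | fixed step | Lipschitz Hessian | $\Lambda^{5/4}\sqrt{(1+M)d}\;\varepsilon^{-1/4}$ |

No part needs fourth derivatives, a Lyapunov condition, convexity or finite initial Fisher information.

The next result shows that (a) is sharp in $\delta$ and $d$ up to the logarithm, and that (b) is false without the cool-down.

**Proposition 2.** (i) For $U=|x|^2/2$, the kernel $P$ has an invariant law at $W_2$-distance at least $\delta^2\sqrt d/8$ from $\mu$.

(ii) There are absolute constants $c,\Lambda$ such that for all $d,\delta$ some $U$ satisfies (1.1) and, for all $K$ with $T\le 1/10$ and all $\eta,\nu_0,n$,
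$$\mathrm{KL}(\nu_0P^n|\mu)+\mathrm{KL}(\nu_0P^{n+1}|\mu)\ge cT^2\delta^3d .$$

**Scope.** These results concern gHMC. More elaborate algorithms now reach total-variation accuracy under (1.1) with a number of queries subpolynomial in $d$ [13]. I do not claim that (c), (d) or the dependence on $\Lambda$ are optimal.

**Method.** Under (1.1), one leapfrog step can deviate from the exact flow by $\delta^2\sqrt d$. We show that its effect on the *law* can be undone by moving mass only about $\delta^3\sqrt d$ (Sections 3–4). This is the main new estimate. Section 5 inserts it into a contraction argument for an entropy that tolerates small displacements.

We borrow shifted divergences and the shifted chain rule (see [14]), the slope estimate for Moreau envelopes [15], conditioning on a Gaussian observation [16], one-shot couplings [17, 3], and a mean energy error argument from [18].

## 2. Preliminaries

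We write $\Psi\rho$ for the image of a law $\rho$ under a map $\Psi$, and $\|\cdot\|_p$ for $L^p$ norms with $p\ge2$. Constants in $\lesssim$ and $O(\cdot)$ are absolute unless stated otherwise. We use the following standard facts.

**(F1)** A $\kappa$-strongly log-concave law on $\mathbb R^n$ satisfies $\mathrm{KL}\le I/(2\kappa)$ and the Poincaré inequality with constant $1/\kappa$ [19]. Its marginals and conditionals are $\kappa$-strongly log-concave. The distance to its mode has $L^p$ norm $\lesssim\sqrt{(n+p)/\kappa}$.

**(F2)** The log-Sobolev inequality (LSI) $\mathrm{KL}\le\Lambda I$ tensorizes, and passes to $L$-Lipschitz images with constant $L^2\Lambda$. It implies $W_2^2\le4\Lambda\,\mathrm{KL}$ [20] and $\|f-\mathbb Ef\|_p\lesssim\sqrt{\Lambda p}\,\|\nabla f\|_p$ [21].

**(F3)** $\mathbb E_\rho f\le \mathrm{KL}(\rho|\rho')+\log\mathbb E_{\rho'}e^f$.

**(F4)** Let $Y_r=Y_0+W_r$, with $W$ an independent Brownian motion, have densities $p_r$ with $\int_0^t\mathbb E|\nabla\log p_r(Y_r)|^2dr<\infty$. Then $\bar Y_r=Y_{t-r}$ solves $d\bar Y_r=\nabla\log p_{t-r}(\bar Y_r)\,dr+d\bar W_r$, where $\bar W$ is a Brownian motion independent of $Y_t$ [22].

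Put $s=|\nabla H|$. We need two known bounds:
$$\mathbb E_\mu e^{s^2/4}\le2^d,\qquad \mathbb E_\rho s^2\le4d+I(\rho|\mu). \tag{2.1}$$
For the first, the inequality $H(z-u)\le H(z)-u\cdot\nabla H(z)+|u|^2/2$ gives $\mathbb E_\mu e^{u\cdot\nabla H}\le e^{|u|^2/2}$. Now average over $u\sim N(0,\mathrm{Id}/2)$. For the second, integration by parts gives $\mathbb E_\rho s^2\le2d+\mathbb E_\rho[\nabla H\cdot\nabla\log(d\rho/d\mu)]$, and Young's inequality concludes.

Let $\varphi_t$ be the exact Hamiltonian flow. For $|t|\le1$, the maps $A_t,B_t,\varphi_t$ preserve volume. They change distances, Fisher informations and $s$ by at most absolute factors. Our reference law is
$$m=\Theta\mu,\qquad \Theta=B_hA_h .$$
It therefore satisfies an LSI with constant $\lesssim\Lambda$, and $\mathbb E_\rho s^2\lesssim d+I(\rho|m)$.

We will rescale the problem later. For this reason, Sections 3–5 assume $\|\nabla^2U\|_{\rm op}\le\lambda\le1$, allow any $\ell\ge\log(1/\delta)$, and use the small parameter
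$$\theta=\lambda\,\delta^2\sqrt d\,\ell .$$

## 3. A local transport estimate

**Lemma 3.** There is an absolute $\sigma_0\in(0,1/4]$ such that the following holds. Let $\nabla U(0)=0$, $h\le\sigma\le\sigma_0$ and $\theta\le\sigma_0$; here $e^{-U}$ need not be integrable. Put
$$\beta_\pm(y,v)\propto\exp\Big(-U(y\mp hv)-\frac{|v|^2}2-\frac{|y|^2}{2\sigma^2}\Big),\qquad\alpha=B_\delta\beta_+,\qquad\beta=\beta_- .$$
Then $\alpha$ and $\beta$ have a coupling whose displacement $R$ satisfies
$$\|R\|_4\lesssim h\theta/\sigma,\qquad \|R\|_p\lesssim h\big(\theta/\sigma+\sigma\sqrt\lambda\big)\sqrt p\quad\text{for all }p\ge2 .$$

**Proof.** Put $\tau=\sigma^2$. Under $\mathbb P^\alpha$ and $\mathbb P^\beta$, let $(Y,V)$ have law $\alpha$ and $\beta$ respectively. Let $Y_t=Y+W_t$ for $t\le\tau$, with $W$ an independent Brownian motion. Let $\alpha_t,\beta_t$ be the two densities of $O_t=(Y_t,V)$, and define
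$$f_t=\log(\alpha_t/\beta_t),\quad a_t=|\nabla_yf_t(O_t)|,\quad b_t=|\nabla_vf_t(O_t)|,\quad \mathsf D=\int_0^\tau a_t\,dt .$$
For variables on this space, $\|\cdot\|_p$ denotes the larger of the two $L^p$ norms. Put $\langle x\rangle=\min(|x|,|x|^{1/2})$. This function is subadditive, and $\|\langle Z\rangle\|_p\le\langle\|Z\|_p\rangle$.

Under $\beta_\pm$, the pair $(Y/\sigma,V)$ is $\frac12$-strongly log-concave with mode $0$. Hence $\|Y/\sigma\|_p+\|V\|_p\lesssim\sqrt{d+p}$.

Since $\alpha(y,v)=\beta_+(y,v+2h\nabla U(y))$, we have $\nabla_v\log\alpha=-v+k$, where
$$k(y,v)=h\nabla U\big(y-hv-2h^2\nabla U(y)\big)-2h\nabla U(y).$$
The function $k$ is $4\lambda h$-Lipschitz in $y$. Also $\nabla_v\log\beta=-v-h\nabla U(y+hv)$, so
$$\nabla_vf_0=h\big[\nabla U(y+hv)-2\nabla U(y)+\nabla U(y-hv)\big]+O(\lambda h^3|y|). \tag{3.1}$$
In particular $\|b_0\|_p\lesssim\lambda h^2\sqrt{d+p}$.

**Step 1: $b_t$ controls $f_t$.** The map $v\mapsto-v$ exchanges $\beta_+$ and $\beta_-$, and $B_\delta$ fixes $y$. So $Y_t$ has the same law under $\mathbb P^\alpha$ and $\mathbb P^\beta$. Consequently $f_t$ is also the log-ratio of the two conditional laws of $V$ given $Y_t$.

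Both conditional laws are $2$-Lipschitz images of $\frac12$-strongly log-concave laws, so both satisfy an LSI with an absolute constant. Under either measure, $\bar f_t=\mathbb E[f_t|Y_t]$ is, up to sign, a relative entropy between these two laws. The LSI and (F2) give
$$|\bar f_t|\lesssim\mathbb E[b_t^2|Y_t],\qquad \big(\mathbb E|f_t-\bar f_t|^p\big)^{1/p}\lesssim\sqrt p\,\|b_t\|_p .$$
Therefore
$$\|\langle f_t\rangle\|_p\lesssim\big\langle\sqrt p\,\|b_t\|_p\big\rangle+\|b_t\|_p. \tag{3.2}$$

At $t=0$ the same two bounds give $\|f_0\|_p\lesssim\theta p$. For $\sigma_0$ small, $\mathbb Ee^{2|f_0|}\le2$ under both measures. Since $d\mathbb P^\alpha/d\mathbb P^\beta=e^{f_0}$, the Cauchy–Schwarz and Jensen inequalities give
$$\big\|\mathbb E[Z^2|\mathcal G]^{1/2}\big\|_p\lesssim\|Z\|_{2p} \tag{3.3}$$
for any conditional expectation taken under either measure.

**Step 2: $f_t$ controls $a_{2t}$.** Let $q_\alpha,q_\beta$ be the two conditional laws of $Y_t$ given $O_{2t}$. Put
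$$\kappa=\mathrm{KL}(q_\alpha|q_\beta),\qquad S=\int\langle f_t\rangle^2\,d(q_\alpha+q_\beta).$$
Adding the reverse entropy to $\kappa$ gives $\kappa\le\int f_t\,d(q_\alpha-q_\beta)$. The region $|f_t|>1$ contributes at most $S$. The region $|f_t|\le1$ contributes at most $\sqrt{2S\kappa}$, by Cauchy–Schwarz and $\int(\sqrt{q_\alpha}-\sqrt{q_\beta})^2\le\kappa$. Thus $\kappa\le4S$.

Differentiating the Gaussian kernel shows that $t\nabla_yf_{2t}(O_{2t})$ is the difference of the means of $q_\alpha$ and $q_\beta$. Since $\beta_t$ is log-concave, $q_\beta$ is $t^{-1}$-strongly log-concave. So $(ta_{2t})^2\le W_2^2(q_\alpha,q_\beta)\le2t\kappa$. With (3.2) and (3.3) we obtain
$$\|\mathsf D\|_p\lesssim\int_0^\tau\Big(\big\langle\sqrt p\,\|b_t\|_{2p}\big\rangle+\|b_t\|_{2p}\Big)\frac{dt}{\sqrt t}. \tag{3.4}$$

Each score $\nabla_y\log\alpha_t$ and $\nabla_y\log\beta_t$ is a conditional expectation of the corresponding score at $t=0$, which grows at most linearly. Hence (F4) applies, and
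$$N:=\sup_{p\ge2}\frac{\|\mathsf D\|_p}{h\sqrt p}<\infty .$$

**Step 3: $\mathsf D$ controls transport.** The field $\nabla_y\log\beta_t$ is Lipschitz in $y$, uniformly in $t$, and is the gradient of a concave function. Its derivative in $v$ is
$$-\frac ht\,\mathrm{Cov}^\beta\big(Y,\nabla U(Y+hV)\,\big|\,O_t\big).$$
This has norm at most $h$, because $Y$ given $O_t$ is $t^{-1}$-strongly log-concave under $\mathbb P^\beta$.

Fix $t\le\tau$. Under $\mathbb P^\alpha$, reverse time from $t$ by (F4), conditionally on $V$. Let $V'$ be a random vector such that $(O_t,V')$ is independent of $\bar W$. Solve
$$d\bar Y'_r=\nabla_y\log\beta_{t-r}(\bar Y_r',V')\,dr+d\bar W_r,\qquad\bar Y'_0=Y_t,$$
and put $Y'=\bar Y'_t$. Given $(O_t,V')$, the law of $Y'$ is the $\mathbb P^\beta$-law of $Y$ given the observation $(Y_t,V')$. Subtracting the two equations and using concavity gives
$$|Y-Y'|\le\mathsf D+|V-V'|. \tag{3.5}$$

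Take $V'=V$. Then the two conditional laws of $Y$ given $O_t$ are within $W_1$-distance $\mathbb E^\alpha[\mathsf D|O_t]$. Differentiation under the integral sign gives
$$\nabla_vf_t(O_t)=\mathbb E^\alpha[k|O_t]-\mathbb E^\beta[k|O_t]+g_t,\qquad g_t:=\mathbb E^\beta[\nabla_vf_0|O_t].$$
By the Lipschitz bound on $k$ and (3.3),
$$\|b_t\|_p\lesssim\|g_t\|_p+\lambda h\|\mathsf D\|_{2p}. \tag{3.6}$$

**Step 4: averaging the second difference.** Put $e_t=\lambda h^3\sqrt{d/\max(t,h^2)}$. We claim that
$$\|g_t\|_p\lesssim\min\{e_t+\lambda h^2\sqrt p,\;p\,e_t\}. \tag{3.7}$$
For $t\le h^2$ this follows from the bound on $b_0$. Let $t>h^2$. By the change of measure in Step 1, it suffices to work under $\mathbb P^\beta$.

Define $t'$ by $1/t'=1/t+1/\tau$, so that $t/2\le t'\le\tau/2$. Put $X=Y+hV$ and $\xi=(t'/t)Y_t+hV$. Completing the square shows that $(X,\xi,V)$ has density proportional to
$$\exp\Big(-U_\xi(x)-\frac{|v|^2}2-\frac{|\xi-hv|^2}{2(\tau-t')}\Big),\qquad U_\xi(x)=U(x)+\frac{|x-\xi|^2}{2t'} .$$
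So, given $\xi$, the variables $X$ and $V$ are independent, and $X$ has density proportional to $e^{-U_\xi}$. The conditional law of $V$ is Gaussian with covariance $(1+h^2/(\tau-t'))^{-1}\mathrm{Id}$ and mean of norm at most $2h|\xi|/\tau$. Since $\|\xi\|_p\lesssim\sigma\sqrt{d+p}$, there is a standard Gaussian $G$ independent of $\xi$ with
$$\|V-G\|_p\lesssim(h/\sigma)\sqrt{d+p}. \tag{3.8}$$

For fixed $\xi$ put
$$\phi(u)=\mathbb E[\nabla U(X+u)|\xi],\qquad \Sigma(u)=\phi(0)-2\phi(-hu)+\phi(-2hu).$$
The function $\Sigma$ is $4\lambda h$-Lipschitz. By (3.1) and (3.8),
$$\|g_t-h\Sigma(G)\|_p\lesssim\lambda h^3\sqrt{d+p}/\sigma ,$$
which is within both bounds of (3.7).

It remains to bound $\Sigma(G)$ for fixed $\xi$. Moving one derivative onto the density gives
$$\partial_k\partial_j\phi_i(u)=\mathbb E\big[\partial_i\partial_jU(X+u)\,\partial_kU_\xi(X)\big],\qquad \mathbb E[\nabla U_\xi\nabla U_\xi^{\top}]=\mathbb E\nabla^2U_\xi\le(3/t)\,\mathrm{Id}.$$
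The tensor on the left is symmetric, being the third derivative of $u\mapsto\mathbb EU(X+u)$. Contracting it with a unit vector $w$ in the index $i$ and a matrix $Q$ in the indices $(j,k)$ gives
$$\mathbb E[(\nabla^2U\,w)\cdot Q\nabla U_\xi]\le\lambda\sqrt{3/t}\,\|Q\|_F .$$
Contracting $j=k$ instead gives $\mathbb E[\nabla^2U\,\nabla U_\xi]$. Therefore
$$\|\nabla\phi(u)-\nabla\phi(u')\|_F\le\lambda\sqrt{3/t}\,|u-u'|,\qquad|\Delta\phi|\le\lambda\sqrt{3d/t}.$$

The second bound and the heat equation give $|\mathbb E\Sigma(G)|\lesssim\lambda h^2\sqrt{d/t}$. The first gives $\|\nabla\Sigma(u)\|_F\lesssim\lambda h^2|u|/\sqrt t$. The Gaussian Poincaré inequality, applied to each coordinate, now yields $\|\Sigma(G)\|_2\lesssim\lambda h^2\sqrt{d/t}$. Applying (F2) to the scalar function $|\Sigma|$ gives
$$h\|\Sigma(G)\|_p\lesssim e_t+\lambda h^2\sqrt p\,\min\big\{1,\;h\sqrt{(d+p)/t}\big\}.$$
This proves (3.7).

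**Step 5: closing the estimates.** We have $\int_0^\tau e_t\,t^{-1/2}dt\lesssim h\theta$ and $\int_0^\tau t^{-1/2}dt=2\sigma$. By (3.6) and (3.7),
$$\|b_t\|_{2p}\lesssim e_t+\lambda h^2(1+N)\sqrt p,\qquad\text{so}\qquad\big\langle\sqrt p\,\|b_t\|_{2p}\big\rangle\lesssim\sqrt p\,\big(e_t+h\sqrt{\lambda(1+N)}\big).$$
Then (3.4) gives $N\lesssim\theta+\sigma\sqrt\lambda\,(1+N)$. Since $N<\infty$, taking $\sigma_0$ small gives
$$N\lesssim\theta+\sigma\sqrt\lambda .$$

For $p\le32$, use instead $\langle x\rangle\le|x|$ and the second bound in (3.7). This gives $\|\mathsf D\|_p\lesssim h\theta+\lambda h\|\mathsf D\|_{4p}$. Apply it with $p=8$ and $p=32$, and use $\|\mathsf D\|_{128}\lesssim h$, to get
$$\|\mathsf D\|_8\lesssim h\theta+\lambda^2h^3\lesssim h\theta .$$
Returning to (3.6), we find $\|b_\tau\|_4\lesssim h\theta/\sigma$ and $\|b_\tau\|_p\lesssim h\theta/\sigma+\lambda h^2\sqrt p$.

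**Step 6: the coupling.** Given $Y_\tau$, run the stationary overdamped Langevin diffusions of $\alpha_\tau(\cdot|Y_\tau)$ and $\beta_\tau(\cdot|Y_\tau)$ on $(-\infty,0]$ with the same noise. Call them $V_r$ and $V'_r$. The second law is $\frac12$-strongly log-concave, so
$$|V_0-V_0'|\le\int_{-\infty}^0e^{r/2}\,|\nabla_vf_\tau(Y_\tau,V_r)|\,dr .$$
This couples $(Y_\tau,V)\sim\alpha_\tau$ and $(Y_\tau,V')\sim\beta_\tau$ with $\|V-V'\|_p\le2\|b_\tau\|_p$ for all $p$.

Now apply Step 3 with $t=\tau$. Then $(Y,V)\sim\alpha$ and $(Y',V')\sim\beta$, and (3.5) gives $R\le\mathsf D+2|V-V'|$. The bounds of Step 5 finish the proof. ∎

## 4. One leapfrog step

**Proposition 4.** Let $h\le\sigma\le\sigma_0$ and $\theta\le\sigma_0$. For every law $\rho$ with finite second moment and $I(\rho|m)<\infty$, there is a law $\rho'$ with $\mathrm{KL}(\rho'|m)\le\mathrm{KL}(\rho|m)$ and
$$W_2(\Phi\rho,\rho')\lesssim\delta\theta/\sigma+\delta\big(\theta/\sigma+\sigma\sqrt\lambda\big)\sqrt{I(\rho|m)} .$$

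**Proof.** Let $m_\pm=A_{\pm h}\mu\propto\exp(-U(y\mp hv)-|v|^2/2)$. We have
$$\Phi=(B_hA_\delta)\,B_\delta\,B_{-h},\qquad B_{-h}m=m_+,\qquad B_hA_\delta m_-=m .$$
So it suffices to prove the statement for the map $B_\delta$, with reference $m_+$ for $\rho$ and $m_-$ for $\rho'$.

*Localization.* Observe $\omega=y+\sigma G$, with $G$ an independent standard Gaussian. Its law is the same under $m_+$ and $m_-$. Let $m_\pm^\omega$ be the conditional laws of $(y,v)$. Let $x_*$ solve $x_*+(\sigma^2+h^2)\nabla U(x_*)=\omega$, and put
$$g=\nabla U(x_*),\qquad U_0(x)=U(x_*+x)-g\cdot x .$$
Then $\nabla U_0(0)=0$ and $|g|\le2|\nabla U(\omega)|$.

Substitute $y=x_*+h^2g+y'$ and $v=\pm hg+v'$ in $m^\omega_\pm$. All linear terms cancel, and we obtain the laws $\beta_\pm$ of Lemma 3 for the potential $U_0$. In the original coordinates, the kick of Lemma 3 is $v\mapsto v-\delta\nabla U(y-h^2g)$. It differs from $B_\delta$ by at most $2\lambda h^3|g|$.

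*The law $\rho'$.* Define a Markov kernel as follows: draw $\omega$, apply this kick, and move according to the coupling of Lemma 3. The construction is measurable in $\omega$. The kernel maps $m_+$ to $m_-$. Let $\rho'$ be the image of $\rho$. Data processing gives $\mathrm{KL}(\rho'|m_-)\le\mathrm{KL}(\rho|m_+)$.

*The displacement.* Let $r=Ch(\theta/\sigma+\sigma\sqrt\lambda)$, with $C$ so large that $\mathbb Ee^{2R^2/r^2}\le2$ in Lemma 3. Then
$$r^2\log\mathbb Ee^{R^2/r^2}\le\mathbb E\big[R^2e^{R^2/r^2}\big]\lesssim\|R\|_4^2\lesssim(h\theta/\sigma)^2 .$$
When the input has law $\rho$, let $\rho^\omega$ be its conditional law given $\omega$. By (F3) and (F1),
$$\mathbb E_\rho[R^2|\omega]\le r^2\,\mathrm{KL}(\rho^\omega|m_+^\omega)+C(h\theta/\sigma)^2\le r^2I(\rho^\omega|m_+^\omega)+C(h\theta/\sigma)^2 .$$
Since $d\rho^\omega/dm_+^\omega$ is proportional to $d\rho/dm_+$, the average of $I(\rho^\omega|m_+^\omega)$ over $\omega$ is $I(\rho|m_+)$. Finally, (2.1) gives $\mathbb E_\rho|g|^2\lesssim d+I(\rho|m_+)$, so the error $2\lambda h^3|g|$ is also within the stated bound. ∎

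## 5. Contraction of a shifted entropy

For $\Delta=(\Delta x,\Delta v)$ and $0\le t\le1/10$, put
$$N_t(\Delta)=(1+t/2)\,|p|^2+(1-4t)\,|q|^2,\qquad p=\Delta x,\quad q=\Delta x+\Delta v .$$
Then $0.6N_0\le N_t\le1.05N_0$. For a positive multiple $N$ of one of these forms, and a law $\nu$ with finite second moment, define
$$F[N](\nu)=\min\big\{\mathrm{KL}(\rho|m)+\mathbb E\,N(Z-Z')\big\}.$$
The minimum is over all laws $\rho$ and all couplings $Z\sim\nu$, $Z'\sim\rho$. It is attained, by tightness and lower semicontinuity.

Let $N=aN_t$, take a minimizer, and put $w^2=\mathbb EN_t(Z-Z')$. Perturb $Z'$ along a smooth compactly supported vector field $\zeta$. Minimality gives
$$\Big|\int(\operatorname{div}\zeta+\zeta\cdot\nabla\log m)\,d\rho\Big|\lesssim a\,w\,\|\zeta\|_{L^2(\rho)} .$$
By duality,
$$I(\rho|m)\lesssim a^2w^2,\qquad\text{and hence}\qquad\|s\|_{L^2(\rho)}\lesssim\sqrt d+aw. \tag{5.1}$$

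**Lemma 5.** For each $b\ge1$ there are $c,C>0$, depending only on $b$, such that the following holds. Assume the LSI in (1.1), $\eta>0$, $T\le1/10$, and
$$\gamma\le b,\qquad a\ge2(5+2\gamma)^2/\gamma,\qquad a\sqrt\lambda\le b,\qquad\delta\le c,\qquad a\theta\le c .$$
Then, for every $\nu$,
$$F[aN_T](\Phi^K\nu)\le e^{-cT/(a\Lambda)}F[aN_0](\nu)+CaT\theta^2, \tag{5.2}$$
$$F[ae^{T/20}N_0](\nu D_\eta)\le F[aN_T](\nu)+CaT\theta^2. \tag{5.3}$$

**Proof of (5.2).** Up to errors $O(\delta^2|\Delta|)$, one leapfrog step changes the difference $\Delta$ of two states by
$$p\mapsto p+\delta(q-p),\qquad q\mapsto q+\delta(q-p+f),\qquad\text{where }|f|\le|p| .$$
Put $c_1=1+t/2$ and $c_2=1-4t$, so that $c_1\ge c_2>0$. The coefficient of $\delta$ in $N_{t+\delta}(\Phi z-\Phi z')-N_t(z-z')$ is
$$\tfrac12|p|^2-4|q|^2+2c_1\,p\cdot(q-p)+2c_2\,q\cdot(q-p+f).$$
The cross terms are at most $2c_1|p||q|$. So the coefficient is at most
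$$(\tfrac12-c_1)|p|^2+(c_1+2c_2-4)|q|^2\le-\tfrac12N_0 .$$
For small $\delta$ it follows that $N_{t+\delta}(\Phi z-\Phi z')\le(1-\delta/4)N_t(z-z')$.

Take a minimizer $\rho$ for $F[aN_t](\nu)$, and let $\rho'$ be given by Proposition 4. By (5.1), the Wasserstein distance from $\Phi\nu$ to $\rho'$ for the norm $\sqrt{N_{t+\delta}}$ is at most
$$(1-\delta/8)\,w+C_0\,\delta\theta/\sigma+C_0\,\delta\,(a\theta/\sigma+\sigma b)\,w ,$$
with $C_0$ absolute. Choose first $\sigma$ and then $c$ small in terms of $b$. This distance is then at most $(1-\delta/16)w+C\delta\theta$. Squaring and using convexity,
$$F[aN_{t+\delta}](\Phi\nu)\le F[aN_t](\nu)-\delta aw^2/16+Ca\delta\theta^2 .$$
Since $a\ge1$, the LSI for $m$ and (5.1) give $F[aN_t](\nu)\lesssim\Lambda a^2w^2$. Iterating over the $K$ steps proves (5.2).

**Proof of (5.3).** Since $\Theta^{-1}(x,v)=(x-h\tilde v,\tilde v)$ with $\tilde v=v+h\nabla U(x)$, we have
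$$-\nabla_v\log m=v+\mathsf e(x,v),\qquad \mathsf e=h\big(\nabla U(x)-\nabla U(x-h\tilde v)\big).$$
The field $\mathsf e$ is Lipschitz, and $|\mathsf e|\le\lambda h^2(|v|+|\nabla U(x)|)$.

Take a minimizer $(Z,Z')$ for $F[aN_T](\nu)$, with $Z=(X,V_0)$ and $Z'=(X',V_0')$. Put
$$\Delta=Z-Z',\qquad w_0^2=\mathbb EN_0(\Delta),\qquad u=T\big(5q-\gamma(q-p)\big).$$
Then $|u|^2\le(5+2\gamma)^2T^2N_0(\Delta)$. Keep the positions fixed, and for $0\le r\le S:=\log(1/\eta)$ solve
$$dV_r=-V_r\,dr+\sqrt2\,dW_r,\qquad dV'_r=\big(-V'_r-\mathsf e(X',V_r')+u_r\big)dr+\sqrt2\,dW_r,$$
where $u_r=2e^{-(S-r)}u/(1-\eta^2)$. The first equation implements $D_\eta$. The second would preserve $m$ if $u$ were zero.

By the Cameron–Martin formula, convexity and the chain rule for entropy, the law $\rho'$ of $(X',V'_S)$ satisfies
$$\mathrm{KL}(\rho'|m)-\mathrm{KL}(\rho|m)\le\frac14\int_0^S\mathbb E|u_r|^2dr=\frac{\mathbb E|u|^2}{2(1-\eta^2)}\le\frac{aT}4\,w_0^2. \tag{5.4}$$

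The new difference $\Delta'$ has the same $p$, while $q$ becomes $(1-5T)q+E$, where $E=\int_0^Se^{-(S-r)}\mathsf e(X',V_r')\,dr$. Variation of constants and (5.1) give $\sup_r\|V'_r\|_2\lesssim\sqrt d+aw_0$. Since $\int_0^Se^{-(S-r)}dr=\gamma T$, we get
$$\|E\|_2\le CT\theta(1+aw_0).$$
Also $|p|^2+(1-5T)^2|q|^2\le N_T(\Delta)-\frac T2N_0(\Delta)$. For small $c$, therefore,
$$\mathbb EN_0(\Delta')\le\mathbb EN_T(\Delta)-\tfrac38Tw_0^2+CT\theta^2 .$$
Multiplying by $e^{T/20}$ adds at most $Tw_0^2/8+CT\theta^2$. After multiplication by $a$, the remaining gain $aTw_0^2/4$ pays for (5.4). ∎

## 6. Removing the shift

Let $\chi=H\circ\Phi-H$ be the energy error of one step.

**Lemma 6.** There is an absolute $c>0$ such that the following holds for $\delta\le c$.

(i) If $\Psi\in\{\Phi,\Theta,\Theta^{-1},A_hB_h\}$ and $1\le|q|\le c/\delta^2$, then
$$\log\mathbb E_\mu e^{q(H\circ\Psi-H)}\lesssim q^2\delta^4d .$$

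(ii) If $\nabla^2U$ is $M$-Lipschitz and $(1+M)\delta^2d\le c$, then $\log\mathbb E_\mu e^{\chi/\delta}\lesssim(1+M)^2\delta^4d^2$.

**Proof.** (i) Let $t=\delta,h,-h,h$ respectively, and write $\Psi\circ\varphi_{-t}=\mathrm{id}+\zeta$. Both $\Psi$ and $\varphi_t$ equal $z+t(v,-\nabla U)+O(\delta^2s)$, so $|\zeta|\lesssim\delta^2s$.

In the coordinates $(x,\delta v)$, the Jacobians of $\Psi$ and $\varphi_t$ both equal that of $A_t$ up to $O(\delta^2)$. So the Jacobian $\nabla\zeta$ has operator norm $O(\delta^2)$ in these coordinates. For $|q|\le 2c/\delta^2$, the map $\mathrm{id}+q\zeta$ is therefore a diffeomorphism, and
$$\log\det(\mathrm{Id}+q\nabla\zeta)=q\operatorname{div}\zeta+O(q^2\delta^4d).$$
The left side vanishes at $q=1$, by volume preservation. Hence it is $O(q^2\delta^4d)$ for $|q|\ge1$.

Put $\tilde\chi=H\circ(\mathrm{id}+\zeta)-H$. For $|q|\ge1$, Taylor's formula gives $H(z+q\zeta)-H(z)\le q\tilde\chi+q^2|\zeta|^2$. Changing variables in $\int e^{-H}$ gives
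$$\mathbb E_\mu\exp\big(-q\tilde\chi-q^2|\zeta|^2\big)\le e^{Cq^2\delta^4d}.$$
By (2.1) and Jensen's inequality, $\mathbb E_\mu e^{q^2|\zeta|^2}\le e^{Cq^2\delta^4d}$. Cauchy–Schwarz then bounds $\mathbb E_\mu e^{-q\tilde\chi/2}$ by $e^{Cq^2\delta^4d}$. Under $\mu$, the variable $\tilde\chi$ has the same law as $H\circ\Psi-H$, which proves (i).

(ii) Write $\chi=\bar\chi\circ A_hB_h$, where $\bar\chi=H\circ B_hA_h-H\circ B_{-h}A_{-h}$. The function $\bar\chi(y,v)$ is odd in $v$, and
$$\nabla_v\bar\chi=-h^2\big(\nabla^2U(y+hv)-\nabla^2U(y-hv)\big)v+O(h^3s).$$
By (i) with $q=1$, the density of $A_hB_h\mu$ with respect to $\mu$ has $L^2(\mu)$ norm $O(1)$. Applying Cauchy–Schwarz, and then (F2) in $v$, gives
$$\|\chi\|_{L^p(\mu)}\lesssim\|\bar\chi\|_{L^{2p}(\mu)}\lesssim\sqrt p\,\Big(\min\big\{M\delta^3(d+p),\,\delta^2\sqrt{d+p}\big\}+\delta^3\sqrt{d+p}\Big).$$
Thus $\|\chi\|_4\lesssim(1+M)\delta^3d$. Treating $p\le d$ and $p>d$ separately also gives $\|\chi\|_p\lesssim((1+M)\delta^3d+\delta^2)\,p$. For small $c$ this implies $\mathbb E_\mu e^{2|\chi|/\delta}\le2$.

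Now use $e^x\le1+x+x^2e^{|x|}$. Since $\mathbb E_\mu e^{-\chi}=1$, it gives $\mathbb E_\mu\chi\lesssim\|\chi\|_4^2$. A second application gives $\mathbb E_\mu e^{\chi/\delta}\le1+C\|\chi\|_4^2/\delta^2$. ∎

Lemma 6(i) with $q=1$ and $\Psi=\Theta^{\pm1}$, together with (F3), gives
$$\mathrm{KL}(\rho|\mu)\le2\,\mathrm{KL}(\rho|m)+C\delta^4d,\qquad\mathrm{KL}(\rho|m)\le2\,\mathrm{KL}(\rho|\mu)+C\delta^4d. \tag{6.1}$$

**Lemma 7.** Let $\|\nabla^2U\|_{\rm op}\le\lambda\le1$, $T\le1/10$, $a\ge2(5+2\gamma)^2/\gamma$ and $n_*=\lceil1/T\rceil$. For all $\nu,\rho$ with finite second moments,
$$\mathrm{KL}(\nu P^{n_*}|\mu)\lesssim\mathrm{KL}(\rho|\mu)+aW_2^2(\nu,\rho)+\mathcal J+\log\mathbb E_\mu e^{\chi/\delta}.$$
One may always take $\mathcal J=\lambda^2d$. If $K=1$, one may take $\mathcal J=0$. If $\nabla^2U$ is $M$-Lipschitz, one may take $\mathcal J=M^2d\,W_2^2(\nu,\rho)$.

**Proof.** The position after $k\le K$ leapfrog steps is
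$$X_k=x+k\delta v-\delta^2\sum_{i<k}c_{ki}\nabla U(X_i),\qquad c_{ki}\ge0,\quad\sum_{i<k}c_{ki}=k^2/2. \tag{6.2}$$
Differentiating gives $\|\partial_vX_k\|\le2T$ and $\|\partial_vX_K-T\,\mathrm{Id}\|\le T^3$. So $v\mapsto X_K$ is a diffeomorphism.

Couple $Z\sim\nu$ and $Z'\sim\rho$ optimally, and let $\Delta=Z-Z'$. Let $\psi$ be the cubic on $[0,\frac12]$ with $(\psi,\psi')(0)=\Delta$ and $(\psi,\psi')(\frac12)=0$, extended by zero. Then $|\psi|+|\psi'|+|\psi''|\lesssim|\Delta|$.

Run gHMC from $Z$ with noises $G_j$, for $0\le j<n_*$. Run it from $Z'$ with noises $G_j'=G_j+u_j$, chosen so that the positions differ by $\psi((j+1)T)$ after iteration $j$. In the last iteration the two chains have the same initial and final positions. Hence they end in the same state.

By (6.2), during iteration $j$ all position differences are $O(|\Delta|)$. The velocity differences just before and just after refreshment $j$ both equal $\psi'(jT)+O(T|\Delta|)$. Thus
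$$|u_j|^2\lesssim\frac{(1+\gamma)^2T^2|\Delta|^2}{1-\eta^2}\lesssim aT|\Delta|^2 .$$

Given the past, the map $G_j\mapsto G_j'$ has Jacobian $(\partial_vX_K')^{-1}\partial_vX_K$, so $\|\nabla u_j\|\le1/2$. Subtracting the differentiated forms of (6.2) gives
$$\|\nabla u_j\|\lesssim T^2\max_k\|\nabla^2U(X_k)-\nabla^2U(X_k')\| .$$
This is $\lesssim T^2\lambda$, and it is $\lesssim T^2M|\Delta|$ in the Lipschitz case. If $K=1$, then $\nabla u_j=0$.

By change of variables and Gaussian integration by parts, the conditional law of $G'_j$ has relative entropy
$$\mathbb E\big[\tfrac12|u_j|^2+\operatorname{tr}\nabla u_j-\log\det(\mathrm{Id}+\nabla u_j)\big]\le\mathbb E\big[\tfrac12|u_j|^2+d\,\|\nabla u_j\|^2\big]$$
with respect to $N(0,\mathrm{Id})$. Since $\mu D_\eta=\mu$, convexity and the chain rule show that each refreshment raises the relative entropy of the primed chain by at most $CT(aW_2^2(\nu,\rho)+\mathcal J)$.

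For each leapfrog step, volume preservation and (F3) give
$$\mathrm{KL}(\Phi\tilde\rho|\mu)=\mathrm{KL}(\tilde\rho|\mu)+\mathbb E_{\tilde\rho}\chi\le(1+\delta)\,\mathrm{KL}(\tilde\rho|\mu)+\delta\log\mathbb E_\mu e^{\chi/\delta}.$$
Iterating over the total time $n_*T\le1.1$ proves the lemma. ∎

## 7. Proof of Theorem 1

Constants now depend on $\Gamma$. We may assume $\mathcal E_0<\infty$, so that $\nu_0$ has a finite second moment. We may also assume $\eta>0$. The case $\eta=0$ follows by replacing $\Gamma$ with $2\Gamma$ and letting $\eta\downarrow0$, since KL and $W_2$ are weakly lower semicontinuous.

Put $a=b=2\Gamma(5+2\Gamma)^2$ and $\theta=\delta^2\sqrt d\,\ell$. Let $F_n=F[aN_T](\nu_0P^n)$. Lemma 5 with $\lambda=1$ gives
$$F_{n+1}\le e^{-cT/\Lambda}F_n+CT\theta^2 .$$
To bound $F_0$, take $\rho=\nu_0$ or $\rho=\mu$ and use (6.1). We obtain
$$F_n\lesssim\mathcal E_n. \tag{7.1}$$
By (6.1) again, the minimizer $\rho$ satisfies $\mathrm{KL}(\rho|\mu)+W_2^2(\nu_0P^n,\rho)\lesssim\mathcal E_n$.

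**Part (a)** follows from $W_2^2(\rho,\mu)\le4\Lambda\,\mathrm{KL}(\rho|\mu)$ and the triangle inequality.

**Part (d)** follows by applying Lemma 7 and Lemma 6(ii) to the last $\lceil1/T\rceil$ iterations.

**Rescaling.** For the remaining parts, *scale $r$* means using the variable $x/r$. At scale $r\le1$ the potential is $U(r\,\cdot)$, so $\lambda=r^2$, and a physical step $\delta'$ becomes $\delta'/r$. Relative entropies and energy errors are unchanged. The LSI constant stays finite, and we only use that the exponential factor in (5.2) is at most $1$.

Passing from scale $r$ to scale $r/\kappa$, with $\kappa\ge1$, is the map $\mathsf S(x,v)=(\kappa x,v)$. It satisfies
$$N_0(\mathsf S\Delta)\le\big(1+\sqrt2(\kappa-1)\big)^2N_0(\Delta)\le\kappa^4N_0(\Delta). \tag{7.2}$$
It sends the law $B_hA_h\mu$ at the old scale to the law $B_{\kappa h}A_{\kappa h}\mu$ at the new scale.

**Part (b).** View the leapfrog steps of size $\delta_j$ at scale $r_j=e^{-jT/100}$. There the parameters are again $\delta,T,\gamma$, and the small parameter is $r_j^2\theta$. In each of the first $J$ cool-down iterations, we apply (5.3), change scale with $\kappa=e^{T/100}$, and apply (5.2).

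The change of scale turns the reference parameter $h$ into $\kappa h$, which we correct by a transport map. The map $\Xi_t=B_tA_t\varphi_{-t}$ sends $\mu$ to $B_tA_t\mu$. With $(x,v)=\varphi_{-t}(z)$,
$$\partial_t\Xi_t(z)=\Big(t\nabla U(x),\;\nabla U(x)-\nabla U(x+tv)-t^2\nabla^2U(x+tv)\nabla U(x)\Big)=O(t\,s(z)).$$
So $\Xi_h\Xi_{\kappa h}^{-1}$ restores the reference law, preserves relative entropy, and moves points by $O(T\delta^2s)$.

Take a minimizer for $F[ae^{T/20}N_0]$, with $w^2=\mathbb EN_0(Z-Z')$. Apply $\mathsf S$ to $Z$, and $\Xi_h\Xi_{\kappa h}^{-1}\mathsf S$ to $Z'$. By (7.2) and (5.1), the new value of $\mathbb EN_0$ is at most
$$\big(e^{T/50}w+CT\delta^2(\sqrt d+aw)\big)^2\le e^{T/20}w^2+CT\delta^4d .$$
Thus $F[aN_0]$ at the new scale is at most $F[ae^{T/20}N_0]$ at the old scale plus $CT\delta^4d$. After $J$ iterations the functional is at most
$$F_n+C\sum_{j\le J}T\,(r_j^4\theta^2+\delta^4d)\lesssim\mathcal E_n .$$

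Finally, apply (6.1) and Lemma 7 at scale $r_J\le\delta$. There $\mathcal J=r_J^4d\le\delta^4d$. Lemma 6(i), in physical units with step $r_J\delta$ and $q=1/\delta$, bounds the energy term by $Cr_J^4\delta^2d\le C\delta^6d$. This proves (b).

**Part (c).** Now the chain is unchanged and only the scale of the analysis shrinks. At scale $r$ the step and the integration time equal $\delta/r$, and the friction is $\gamma r$. The small parameter is still $\theta$. We use the weight $a/r$.

Put $r_*=\max\{\delta^{2/3},C_1\theta\}$. For $C_1$ large and then $c$ small, we have $r_*<1$, and all hypotheses of Lemma 5 hold with the same $b$ for $r_*/2\le r\le1$.

Let $r_0=1$ and $r_{j+1}=r_j/\kappa_j$, where $\kappa_j=\exp(\delta/(100r_j))$. Stop at the first $j_*$ with $r_{j_*}\le r_*$. Since $\delta/200\le r_j-r_{j+1}\le\delta/100$, we have $j_*\le200/\delta$ and $r_{j_*}\ge r_*/2$.

Again we change scale between (5.3) and (5.2). This time $\mathsf S$ maps the old reference law exactly to the new one. By (7.2), the weighted form grows by a factor of at most $\kappa_j^5$, which is the factor provided by (5.3). The total error added is
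$$C\sum_{j\le j_*}\frac a{r_j}\cdot\frac\delta{r_j}\,\theta^2\lesssim\frac{\theta^2}{r_*}.$$

Finish with (6.1) in physical units, and Lemma 7 at scale $r_{j_*}$ with $\mathcal J=0$. By Lemma 6(i) in physical units with $q=r_{j_*}/\delta$, the energy term is $\lesssim r_*^2\delta^2d$.

This procedure uses at most $202/\delta$ iterations. Apply it to the last iterations of the run, starting from (7.1). We get
$$\mathrm{KL}(\nu_0P^n|\mu)\lesssim\mathcal E_n+\theta^2/r_*+r_*^2\delta^2d\lesssim\mathcal E_n+\ell^2(\delta^{10/3}d+\delta^6d^2).\qquad∎$$

## 8. Proof of Proposition 2

(i) For $U=|x|^2/2$, the map $\Phi$ preserves volume and the form $(1-\delta^2/4)|x|^2+|v|^2$. So $N(0,(1-\delta^2/4)^{-1}\mathrm{Id})\otimes N(0,\mathrm{Id})$ is invariant. Its distance to $\mu$ is $\sqrt d\,((1-\delta^2/4)^{-1/2}-1)\ge\delta^2\sqrt d/8$.

(ii) In this proof $\pi$ denotes the number. First let $d=1$. Fix a smooth $u_0$ that vanishes on $[-1,2]$, has $0\le u_0''\le\frac12$, and has $u_0''=\frac12$ outside a compact set. Put
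$$U(x)=u_0(x)+\frac{\delta^2}{8\pi^2}\cos\frac{2\pi x}\delta .$$
Then $|U''|\le1$. Uniformly in $\delta$, the function $U$ is a bounded perturbation of a fixed strongly convex function. So (1.1) holds with an absolute $\Lambda$, by the Holley–Stroock principle [19].

Consider initial states with
$$x\in[0,1],\qquad x/\delta\in\mathbb Z+[\tfrac15,\tfrac3{10}],\qquad v\in[1,1+\delta/10].$$
They form a set of $\mu$-measure $\gtrsim\delta$. On $[-1,2]$ the force is $\frac\delta{4\pi}\sin\frac{2\pi x}\delta$. So during $K$ steps we have $|v-1|\le\delta/9$, and the phase $X_k/\delta-k$ moves by at most $T/9$. The sine therefore stays above $\frac12$.

It follows that the kinetic energy increases by at least $T\delta/(8\pi)$, while $U$ changes by at most $T\delta^2/(36\pi)$. Hence $H\circ\Phi^K-H\ge T\delta/30$ on this set. For the Hellinger distance $\mathrm{Hel}$ we get
$$\mathrm{Hel}^2(\mu P,\mu)=\mathbb E_\mu\big(1-e^{-(H\circ\Phi^K-H)/2}\big)^2\gtrsim T^2\delta^3 .$$
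For any $\nu$, the triangle inequality and data processing give $\mathrm{Hel}(\mu P,\mu)\le\mathrm{Hel}(\nu,\mu)+\mathrm{Hel}(\nu P,\mu)$. Since $\mathrm{Hel}^2\le\mathrm{KL}$, this proves the case $d=1$.

For general $d$, take the sum of $d$ copies of this potential. Each pair $(x_i,v_i)$ evolves by the one-dimensional chain. Relative entropy with respect to a product measure is at least the sum of the marginal relative entropies. ∎
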